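\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\OO{{\mathcal O}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\bf P}}
\def\aaa{{\mathfrak a}}
\def\hn{\mathop{\rm HN}\nolimits}
\def\Rat{\mathop{\rm Rat}\nolimits}
\def\slope{\mathop{\rm sl}\nolimits}
\def\pr{\mathop{\rm pr}\nolimits}
\def\spec{\mathop{\rm Spec}\nolimits}
\def\Sym{\mathop{\rm Sym}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\shom{\mathop{\underline{Hom}}\nolimits}
\let\hra\hookrightarrow
\let\ov\overline
\let\wh\widehat

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\stm{\refstepcounter{theorem}\paragraph{\thetheorem}}
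\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\defin{\refstepcounter{theorem}\paragraph{Definition \thetheorem}}

\begin{document}

\centerline{\Large\bf Schematic Harder-Narasimhan stratification for}

\centerline{\Large\bf singular varieties and movable polarizations}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a split reductive group, and let $X\to S$ be a projective family of
varieties, smooth in codimension one, over any noetherian base. For a principal
$G$-bundle defined away from codimension two in each fiber, we show that the
relative canonical reductions of a given type are represented by a scheme which is
finite and radicial over an open subscheme of $S$. It is a locally closed subscheme
exactly when the reductions are infinitesimally rigid, which is automatic outside
finitely many characteristics. No line bundle is required to prolong across
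codimension two. On a fixed variety we also obtain a stratification for every
rational movable curve class, including those on the boundary of the movable cone,
where Grothendieck's boundedness lemma fails. For an irrational boundary class,
we show that semistability need not be open.
\end{abstract}

\centerline{2020 Math. Subj. Class. : 14D20, 14D23, 14J60.}

\section{Introduction}

Let $G$ be a split reductive group scheme over $\Z$. Fix a split maximal torus
inside a Borel subgroup, and write $\ov{C}$ for the closed dominant chamber in the
space of real cocharacters. A principal $G$-bundle $E$ on a normal polarized variety
over an algebraically closed field has a canonical reduction to a standard parabolic,
defined away from codimension two. Its type $\hn(E)\in\ov{C}$ is the Harder-Narasimhan
type of $E$. Gurjar and Nitsure [Gu-Ni 2] proved that, for a smooth polarized family
in characteristic zero, the loci of constant type have scheme structures with a
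universal property. We extend this to singular fibers, to bundles defined only in
codimension one, to arbitrary bases, and to polarizations by movable curve classes.

The relative set-up is as follows. Let $S$ be any noetherian scheme, and let $X\to S$
be projective, with a relatively very ample line bundle $\OO_X(1)$ and with
geometrically irreducible fibers of dimension $n\ge1$. We call an open subscheme
$U\subset X$ {\bf relatively big} if it is smooth over $S$ and
$\dim(X_s-U_s)\le n-2$ for all $s\in S$. Over a field we just say `big'. Our only
assumption on singularities is that such a $U$ exists. This holds, for instance, if
$X/S$ is flat with geometrically normal fibers. A {\bf rational $G$-bundle} on $X/S$
is a principal $G$-bundle $E$ on some relatively big $U$. All test schemes $T\to S$
will be locally noetherian.

A {\bf degree} $\delta$ on $X/S$ assigns a real number $\delta(L)$ to each line bundle
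$L$ on a big open subscheme of a geometric fiber. It must be additive in $L$, unchanged
by shrinking the big open subscheme or extending the field, and satisfy:

(D-1) if $L$ is a line bundle on a relatively big open subscheme of $X_T$, then
$\delta(L_t)$ is a locally constant function of $t\in T$;

(D-2) $\delta(D):=\delta(\OO(D))\ge0$ for every effective divisor $D$.

The usual degree $\deg$ defined by $\OO_X(1)$ is an example. We call $\delta$
{\bf big} if there is a constant $c>0$ with $\delta(D)\ge c\deg(D)$ for all effective
$D$, and {\bf rational} if some positive integer multiple of $\delta$ is integer
valued. Suppose that $X_0$ is smooth projective over an algebraically closed field and
that $\alpha\in N_1(X_0)_{\R}$ is movable, that is, non-negative on effective divisors.
Then $c_1(L)\cdot\alpha$ is a degree on every $X_0\times S$. (It suffices to check
(D-1) over a discrete valuation ring, where $L$ extends by regularity.) This degree is
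big if $\alpha$ is interior to the movable cone, and rational if $\alpha$ is rational.

Canonical reductions exist for every big or rational degree (section 3). We write
$\hn(E_s)$ for the type of the geometric fiber of $E$ at $s$, and $P_\tau$ for the
standard parabolic defined by $\tau\in\ov{C}$. A {\bf relative canonical reduction}
of type $\tau$ over $T$ is a section $\sigma$ of $E_T/P_\tau$ over a relatively big
open subscheme of $X_T$, which on every geometric fiber is the canonical reduction and
has type $\tau$. Sections which agree on a relatively big open subscheme are identified.
Let $N_\sigma$ be the pullback under $\sigma$ of the vertical tangent bundle of
$E/P_\tau$, and put $L_\sigma=\det N_\sigma^{-1}$. A reduction on a geometric fiber is
{\bf rigid} if $H^0(N_\sigma)=0$. We will see that there is an integer $N_G\ge1$,
depending only on $G$, such that all canonical reductions are rigid when $N_G$ is
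invertible on $S$. For $GL_r$ one can take $N_G=1$.

When $X/S$ is flat, let $Bun_{X/S}(G)$ be the Artin stack of $G$-bundles on $X/S$, and
let $Bun^\tau_{X/S}(G)$ classify bundles together with a relative canonical reduction
of type $\tau$.

\begin{theorem}\label{stack}
Let $X/S$ be flat and let $\delta$ be big. The bundles of type $\le\tau$ form an open
substack $Bun^{\le\tau}_{X/S}(G)$, and the forgetful morphism
$Bun^\tau_{X/S}(G)\to Bun^{\le\tau}_{X/S}(G)$ is finite and radicial. If $N_G$ is
invertible on $S$, it is a closed embedding, so that the $Bun^\tau_{X/S}(G)$ stratify
$Bun_{X/S}(G)$.
\end{theorem}

This follows from a more precise statement about rational bundles, in which $X/S$
need not be flat.

\begin{theorem}\label{main}
Let $\delta$ be big, and let $E$ be a rational $G$-bundle on $X/S$.

(1) The function $\hn(E_s)$ takes finitely many values, and each set
$S^{\le\tau}=\{s\,|\,\hn(E_s)\le\tau\}$ is open.

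(2) The relative canonical reductions of type $\tau$ are represented by a scheme
$S^\tau(E)$, which is finite and radicial over $S^{\le\tau}$, with image
$\{s\,|\,\hn(E_s)=\tau\}$.

(3) The morphism $S^\tau(E)\to S^{\le\tau}$ is a closed embedding if and only if the
canonical reductions of all geometric fibers of type $\tau$ are rigid. In particular,
it is a closed embedding if $N_G$ is invertible on $S$.
\end{theorem}

On the boundary of the movable cone, the subsheaves of a given slope in a single vector
bundle can form an unbounded family. Nevertheless the stratification survives at all
rational classes, for every $G$ and in every characteristic.

\begin{theorem}\label{movable}
(a) Suppose that $\delta$ is rational, and that $X$ and $\delta$ are obtained by base
change from a scheme $X_0$ and a degree on it over an algebraically closed field $k$.
Let $E$ be a rational $G$-bundle on $X/S$. Then Theorem \ref{main}(1) holds. The
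relative canonical reductions of type $\tau$ are represented by a finite disjoint union
$S^\tau(E)=\coprod_d S^{\tau,d}(E)$, where $d=\deg L_\sigma$. Each $S^{\tau,d}(E)$ is
finite and radicial over an open subscheme of $S$, and their images partition $S$. The
morphism $S^{\tau,d}(E)\to S$ is a locally closed embedding if and only if the
reductions which it parametrizes are rigid. If $\delta(D)>0$ for all effective $D\ne0$,
then all of Theorem \ref{main} holds.

(b) Rationality cannot be dropped. There exist a complex abelian surface $A$, an
irrational nef class $\alpha$, a complex variety $S$ and a vector bundle of rank $3$ on
$A\times S$, for which the $\alpha$-semistable locus in $S$ is not constructible.
\end{theorem}

In [Gu-Ni 2], the definition of a relative canonical reduction includes the requirement
that $L_\sigma$ prolong to a line bundle on all of $X_T$. The stratification of that
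paper is recovered as follows, now over any base.

\begin{corollary}\label{compare}
In Theorem \ref{main} or \ref{movable}(a), suppose that $X/S$ is smooth and that $E$ is
defined on all of $X$. Then the relative canonical reductions for which $L_\sigma$
prolongs are represented by a closed subscheme of $S^\tau(E)$ with the same underlying
space.
\end{corollary}

The two scheme structures can differ (Example \ref{differ}). With either definition,
the stack $Bun^\tau_{X/S}(G)$ can be non-reduced over $\C$ (Example \ref{nonreduced}),
which answers a question in the introduction of [Gu-Ni 2].

We turn to earlier work. The stratification goes back to Harder and Narasimhan [H-N]
and Shatz [Sh] for vector bundles, and to Atiyah and Bott [A-B] and Behrend [Be] for
principal bundles on curves. Its schematic form is treated in [Ni] for Gieseker
stability of sheaves, and in [Gu-Ni 1] and [Gu-Ni 2] for principal bundles. The result
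closest to Theorem \ref{main} is in [Gu-Ni 3]. It gives a finite radicial morphism in
any characteristic, which is a closed embedding if Behrend's rigidity conjecture holds
for $G$. There the family is smooth over a base containing a field, the degree is the
usual one, the bundle is globally defined, $L_\sigma$ is required to prolong, and
semistability is assumed to be preserved by field extensions. Rigidity can fail in
characteristic $2$, by Heinloth [He] and Pauly [Pa], so the condition in Theorem
\ref{main}(3) cannot be omitted.

Stability of sheaves for movable classes is developed in [C-P] and [G-K-P], and on
normal varieties in [J-L-R]. For classes in the interior of the cone, a form of
Grothendieck's lemma is proved in [G-K-P]. Relative Harder-Narasimhan filtrations for
K\"ahler and ample classes are obtained from boundedness theorems in [To] and [M-P-T].
As far as we know, the openness of semistability in Theorem \ref{movable}(a) and its
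failure in (b) are new even for vector bundles.

\rem For degrees which are not big, our method needs the variety to be constant, while
the bundle varies. We do not know whether Theorem \ref{movable}(a) holds for
non-constant $X/S$. We have made no attempt to optimize $N_G$.

\medskip

In section 2 we represent the functor of sections defined in codimension one, by
restricting to the formal neighbourhood of a curve. Section 3 treats canonical
reductions for a general degree. Section 4 proves the boundedness result which replaces
Grothendieck's lemma on the boundary of the movable cone. The positive results above
are deduced in section 5, and section 6 contains the examples, including Theorem
\ref{movable}(b).

\section{The scheme of rational sections}

We use two standard facts about a smooth morphism $V\to T$. First, the associated
points of $V$ are generic points of fibers, so a fiberwise dense open subscheme is
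schematically dense. Second, functions extend uniquely across a closed subset which has
codimension $\ge2$ in each fiber ([Gu-Ni 2], Lemma 2.3).

\defin Let $F$ be a vector bundle on a relatively big $U\subset X$, let $\PP(F)$ be
its bundle of lines, and let $Y\subset\PP(F)$ be a closed subscheme. Let $\Rat(Y)(T)$
be the set of sections $\sigma$ of $Y_T$ over relatively big open subschemes of $U_T$,
two being identified if they agree on a relatively big open subscheme. Each $\sigma$
has a largest domain of definition in $U_T$, and $\Rat(Y)$ is a Zariski sheaf. Let
$\Rat^d(Y)$ be the subfunctor on which the line subbundle $L\subset F$ defined by
$\sigma$ has usual degree $d$ on all fibers.

\begin{lemma}\label{domain}
The domain of definition commutes with every base change $T'\to T$.
\end{lemma}

{\it Proof.} Let $W$ be the domain of $\sigma$. Suppose that $\sigma_{T'}$ is defined
at a point $x'$, with images $x\in U_T$ and $t\in T$. Trivialize $F$ on a neighbourhood
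$V$ of $x$, and choose a homogeneous coordinate $z_0$ which is non-zero at
$\sigma_{T'}(x')$. Let $D\subset V\cap W$ be the zero set of $\sigma^*z_0$, and $\ov{D}$
its closure in $V$. As closure commutes with field extension, $x$ is not in the closure
of $D_t$. So near $x$ the fiber $(\ov{D})_t$ lies in $V_t-W_t$, and has dimension
$\le n-2$.

The fiber dimension of $D\to T$ is $\ge n-1$ at every point. By Chevalley's
semicontinuity theorem the same holds for $\ov{D}\to T$. Hence $x\notin\ov{D}$, and the
functions $z_i/z_0$ extend to a neighbourhood of $x$. The extended section lies in $Y$
by schematic density. \hfill$\square$

\stm\label{curves}{\bf Test curves.} A test curve over an open subscheme $S'\subset S$
is the zero scheme $C\subset X_{S'}$ of sections $f_i$ of $\OO_X(m_i)$, where
$1\le i\le n-1$ and $m_i>0$, such that $C\subset U$ and all fibers of $C$ have dimension
one. The $f_i$ form a regular sequence on each fiber. So $C$ is flat with
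Cohen-Macaulay fibers, and its ideal $J$ satisfies
$$J^j/J^{j+1}=\Sym^j\Big(\bigoplus_i\OO_C(-m_i)\Big).$$
The thickenings $C_j$ defined by $J^{j+1}$ are therefore flat. Every open neighbourhood
of $C_T$ in $U_T$ is relatively big, because $C_t$ meets every closed subset of $X_t$
of dimension $\ge n-1$.

Conversely, let $\Omega$ be a field over $s\in S$, and let $W\subset U_\Omega$ be big.
There is a test curve over a neighbourhood of $s$ with $C_\Omega\subset W$. Indeed,
prime avoidance gives successive forms $f_i$ over $\kappa(s)$, each of which lowers the
dimension of what remains of $X_\Omega$ and of $X_\Omega-W$. Lift these to a
neighbourhood of $s$, and shrink it using properness. Since
$\deg(L|C_\Omega)=m_1\cdots m_{n-1}\deg L$, this also proves (D-1) for the usual degree.

\stm\label{G3}{\bf The theorem of Hironaka and Matsumura.} Let $Z\to\PP^n$ be a finite
surjective morphism from a variety over an algebraically closed field. The inverse image
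of a line is connected, and every formal rational function on the completion of $Z$
along it is a rational function on $Z$ ([H-M], Theorems 2.7 and 3.3; see also [Ba],
Chapter 9).

This applies to each geometric fiber of a test curve. Take for $Z$ the normalization of
the reduced fiber of $X$, and map it to $\PP^n$ by suitable powers of the $f_i$ and two
further forms. We need the following version over a base. For related algebraization
results see Faltings [Fa].

\begin{proposition}\label{algebraize}
{\bf (Algebraization.)} Let $C$ be a test curve over $S'$, and let $T\to S'$ be given.
Every compatible system $\wh\sigma$ of sections of $\PP(F)$ over the $(C_j)_T$ comes
from a unique element of $\Rat(\PP(F))(T)$ defined along $C_T$. This element lies in $Y$
if and only if $\wh\sigma$ does.
\end{proposition}

{\it Proof.} Uniqueness and the last assertion follow from Krull's intersection theorem
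and schematic density. For existence we may assume that $S=S'=T=\spec A$. Call
$\wh\sigma$ algebraic if it comes from a section near $C$.

It suffices to induce $\wh\sigma$ by sections $\sigma_V$ on open sets $V$ which cover
$C$. To see this, shrink each $V$ so that $V$ and $V\cap C$ have the same image in $T$,
which is possible since $C\to T$ is open. The germs of $\sigma_V$ and $\sigma_{V'}$ at
the generic point of $U_t$ agree if $V\cap V'$ meets $C_t$. As $C_t$ is connected, they
agree whenever both are defined. Thus the sections agree at all associated points of
$V\cap V'$, and they glue.

{\it Step 1: $A$ is an algebraically closed field.} With respect to a generic basis of
$F$, the ratios of the coordinates of $\wh\sigma$ are formal rational functions. By
\ref{G3} they are rational, and so define a saturated subsheaf $L\subset F$ of rank one.
Its completion and the formal subbundle given by $\wh\sigma$ are both saturated, and are
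generically equal. Hence they are equal, and $F/L$ is locally free near $C$.

{\it Step 2: if $A\subset A'$ are noetherian and $\wh\sigma_{A'}$ is algebraic, then so
is $\wh\sigma$.} Let $\spec B\subset U$ be an open subscheme on which $F$ is trivial of
rank $r$. Put $B'=B\otimes_AA'$, and let $\wh{B}$ and $\wh{B'}$ be the $J$-adic
completions. For a finitely generated $A$-submodule $M\subset A'$, the module
$$\wh{B}\otimes_AM=\varprojlim\,(B/J^j)\otimes_AM$$
injects into $\wh{B'}$, since the $B/J^j$ are $A$-flat. Hence both $\wh{B}$ and
$\wh{B}\otimes_AA'$ inject into $\wh{B'}$.

Choose $g\in1+JB'$ such that the algebraization over $A'$ is defined on $\spec B'_g$.
There it is given by a projective quotient $Q'$ of $(B'_g)^r$. Let $Q$ be the image of
$B^r$ in $Q'$, and let $Q^\infty$ be the projective quotient of $\wh{B}^r$ given by
$\wh\sigma$. As $\wh{B}$ is $B$-flat and $g$ is a unit in $\wh{B'}$, we have injections
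$$Q\otimes_B\wh{B}\hra Q'\otimes_B\wh{B}\hra Q'\otimes_{B'_g}\wh{B'}
=Q^\infty\otimes_{\wh{B}}\wh{B'}\hookleftarrow Q^\infty.$$
Both ends are the image of $\wh{B}^r$, so they coincide. Thus $Q$ is locally free near
$C\cap\spec B$, and induces $\wh\sigma$ there.

{\it Step 3: $A$ is Artin local}, with residue field $\kappa$. Steps 1 and 2 settle the
case of a field. Otherwise choose an ideal $I\cong\kappa$. By induction on length,
$\wh\sigma$ modulo $I$ comes from a section on a neighbourhood $W$ of $C$. Its local
liftings to $A$ form a torsor under the vector bundle $\shom(L,F/L)$ on $W_\kappa$.
They are thus the sections of an affine bundle, which is open in a projective bundle
over $W_\kappa$. By flatness of the $C_j$, the system $\wh\sigma$ gives a formal section
of this affine bundle. That section is algebraic by the case of a field, and it is the
required lifting.

Finally, by primary decomposition any noetherian ring embeds in a finite product of
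Artin local rings. Apply Steps 3 and 2. \hfill$\square$

\begin{theorem}\label{rat}
{\bf (Representability.)} The functor $\Rat(Y)$ is represented by the disjoint union of
schemes $\Rat^d(Y)$, each separated and of finite type over $S$.
\end{theorem}

{\it Proof.} First let $Y=\PP(F)$. For a test curve $C$, let $\Rat^d_C$ be the
subfunctor of sections defined along $C$. It is open, by Lemma \ref{domain} and
properness of $C$. By \ref{curves}, these subfunctors cover $\Rat^d(Y)$.

Let $R_j$ be the scheme of sections over $C_j$ for which $L$ has degree
$m_1\cdots m_{n-1}d$ on the fibers of $C$. It is an open subscheme of a Quot scheme of
$F|C_j$, with finitely many Hilbert polynomials, so it is of finite type. The local
extensions of the universal section from $C_{j-1}$ to $C_j$ form a torsor on
$C\times_S R_{j-1}$ under
$$\shom(L,F/L)\otimes J^j/J^{j+1},$$
a vector bundle pulled back from $C\times_S R_0$. By Serre duality and Serre vanishing,
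for all large $j$ this bundle has no non-zero section on any fiber. Its direct image
then vanishes after any base change, while its first direct image is locally free and
commutes with base change. So $R_j$ is the closed subscheme of $R_{j-1}$ where the class
of the torsor vanishes. This descending chain of closed subschemes stabilizes, and by
Proposition \ref{algebraize} its limit represents $\Rat^d_C$.

Hence $\Rat^d(Y)$ is a scheme, locally of finite type. It is separated by the valuative
criterion. For quasi-compactness, extend $F^\vee$ to a coherent sheaf $\mathcal F$ on
$X$. To a geometric point $L\subset F_\Omega$ of $\Rat^d(Y)$, attach the image of
$\mathcal F_\Omega$ in the direct image of $L^{-1}$ on $X_\Omega$. These quotients are
pure of dimension $n$. The two leading coefficients of their Hilbert polynomials take
finitely many values, as one sees on a general linear curve section. Grothendieck's
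lemma ([Gr], section 2; [H-L], Lemma 1.7.9) says that such a set of quotients is
bounded. So they are points of a Quot scheme of finite type. The locus in it where the
universal quotient is invertible on a relatively big open subscheme is open, and it maps
to $\Rat(Y)$ with image containing $\Rat^d(Y)$.

For general $Y$, the condition that a section over the flat projective scheme $C_j$ lie
in $Y$ is closed. By Proposition \ref{algebraize}, $\Rat(Y)$ is therefore a closed
subscheme of $\Rat(\PP(F))$. \hfill$\square$

\section{Canonical reductions for a general degree}

In this section $\delta$ is big or rational. The arguments adapt those of Behrend [Be],
Kempf [Ke], and Ramanan and Ramanathan [R-R] to this generality.

\subsection{Types and buildings}

Let $\aaa$ be the space of real cocharacters. Identify it with its dual by a rational
inner product $(\,,\,)$ invariant under the Weyl group. The standard partial order is
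given by: $\mu\le\nu$ if and only if $(\lambda,\mu)\le(\lambda,\nu)$ for all
$\lambda\in\ov{C}$. For a standard parabolic $P$, let $\aaa_P=\R\otimes X^*(P)$. The
orthogonal projection $\pr_P:\aaa\to\aaa_P$ preserves $\ov{C}$, and
$\pr_P\lambda\le\lambda$ for $\lambda\in\ov{C}$.

A dominant character $\chi$ of $P$ gives a $P$-stable highest weight line in the Weyl
module $V_\chi$. If $P=P_\chi$, this embeds $G/P$ in $\PP(V_\chi)$. Let $\chi_P$ be the
sum of the roots of the unipotent radical of $P$. We form $\Rat^d(E/P)$ using
$E/P\subset\PP(E(V_{\chi_P}))$, so that the line subbundle defined by $\sigma$ is
$L_\sigma$. The {\bf type} $\mu(\sigma)\in\aaa_P$ of a geometric point $\sigma$ of
$\Rat(E/P)$ is defined by
$$(\chi,\mu(\sigma))=\delta(\chi_*\sigma^*E)\qquad\mbox{for }\chi\in X^*(P).$$
It is locally constant on $\Rat(E/P)$, by (D-1). A bundle is {\bf semistable} if
$(\chi,\mu(\sigma))\le0$ for all its reductions and all dominant $\chi\in X^*(P)$
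trivial on the center. A reduction is {\bf canonical} if its Levi bundle is semistable,
$\mu(\sigma)\in\ov{C}$, and $P=P_{\mu(\sigma)}$.

\begin{lemma}\label{finite}
Let $E$ be a rational $G$-bundle on $X/S$. Only finitely many elements of $\ov{C}$ are
types of reductions $\sigma$ of geometric fibers of $E$. If $\delta$ is big, then
$\deg L_\sigma$ is bounded on the reductions with type in $\ov{C}$.
\end{lemma}

{\it Proof.} We may assume that $S$ is affine, and embed $E(V_{\chi_P})$ as a subbundle
of a sum of copies of $\OO_U(m)$. Then $L_\sigma\cong\OO(m)\otimes\OO(-D)$ with $D$
effective, so $\delta(L_\sigma)$ is bounded above. Also
$\delta(L_\sigma)=\sum_{\beta>0}(\beta,\mu(\sigma))$, summed over the positive roots.
For a dominant type all the terms are non-negative. The central part of $\mu(\sigma)$
takes finitely many values. So the dominant types form a bounded set, which is finite if
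$\delta$ is rational.

If $\delta$ is big, then $\delta(L_\sigma)\ge0$ bounds $\delta(D)$, and hence bounds
$\deg D$. Finiteness now follows from Theorem \ref{rat}. \hfill$\square$

\medskip

Let $E$ be a $G$-torsor over a field $K$. For an extension $K'/K$, let $\B(K')$ be the
set of pairs $x=(\lambda,\rho)$, where $\lambda\in\ov{C}$ and
$\rho\in(E/P_\lambda)(K')$. Put $|x|=|\lambda|$. If $E$ is trivial over $K'$, this is
the vector building of $G$ over $K'$. Any two points $x,y$ lie in an apartment
isomorphic to $\aaa$, and their inner product $\langle x,y\rangle$ and distance do not
depend on the apartment. The building is a complete CAT(0) space ([B-H], II.3.14 and
II.10A).

Suppose that $K$ is the function field of a geometric fiber $X_\Omega$, and that $E$ is
a rational bundle on $X_\Omega$. Each $\rho\in(E/P)(K)$ extends to a big open subscheme,
so we may put $\delta(x)=(\lambda,\mu(\rho))$ for $x\in\B(K)$.

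\begin{proposition}\label{canonical}
{\bf (Maximality.)} A rational $G$-bundle on $X_\Omega$ has a unique canonical reduction
$\sigma$. If $\tau$ is its type and $x_0=(\tau,\sigma)$, then
$$\delta(x)\le\langle x,x_0\rangle\qquad\mbox{for all }x\in\B(K).$$
Every reduction has type $\le\tau$, and $\sigma$ is the only reduction to $P_\tau$ of
type $\tau$. It remains canonical over every algebraically closed extension of $\Omega$.
\end{proposition}

{\it Proof.} Choose a finite Galois extension $K'/K$ over which $E$ is trivial. On the
normalization in $K'$, use the degree $\delta({\rm Norm}\,L)/[K':K]$, which is again big
or rational. This extends $\delta$ to a Galois invariant function on $\B(K')$, linear on
each chamber.

This function is concave on each apartment. It suffices to check this across a wall. The
adjacent chambers are Borel reductions $b\ne b'$ which induce the same reduction to the
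minimal parabolic of a simple root $\beta$. They are thus two sections of a
$\PP^1$-bundle. The product of their normal bundles is $\OO(2D)$, where $D$ is the
divisor on which they meet. Therefore
$(\beta,\mu(b))+(\beta,\mu(b'))=-2\delta(D)\le0$, which is the required inequality
between one-sided derivatives.

Put $\Phi(x)=\delta(x)-|x|^2/2$. On the chamber of $b$, it is largest at the point
$\lambda\in\ov{C}$ nearest to $\mu(b)$. This $\lambda$ is the type of the induced
reduction to $P_\lambda$, and the value there is $|\lambda|^2/2$. By Lemma \ref{finite},
$\Phi$ attains its maximum, at a point $(\tau,\sigma)$ with $\mu(\sigma)=\tau$. This
point is unique by strict concavity, hence is defined over $K$.

Now let $(\tau,\sigma)\in\B(K)$ be any point with $\mu(\sigma)=\tau$, and let $F$ be its
Levi bundle. By concavity, the point maximizes $\Phi$ if and only if it does so on every
chamber containing it. These chambers are the Borel reductions $b$ of $F_{K'}$. The
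condition is that $(\lambda,\mu(b)-\tau)\le0$ for all $\lambda$ dominant for the Levi
group, that is, that $F_{K'}$ be semistable. This is equivalent to semistability of $F$.
Indeed, if $F_{K'}$ is unstable, then the maximum point for $F$ has non-central dominant
type, and it is defined over $K$. So the canonical reductions are exactly the maximum
points of $\Phi$.

In an apartment we have $\delta(x_0+tx)\ge\delta(x_0)+t\delta(x)$ for $t>0$. Combining
this with $\Phi(x_0+tx)\le\Phi(x_0)$ and letting $t\to0$ gives the stated inequality.
For a reduction $\rho$ to $Q$ and $\lambda\in\ov{C}$, it yields
$$(\lambda,\mu(\rho))=(\pr_Q\lambda,\mu(\rho))\le(\pr_Q\lambda,\tau)\le(\lambda,\tau).$$
If $x=(\tau,\rho)$ and $\mu(\rho)=\tau$, it yields $|\tau|^2\le\langle x,x_0\rangle$, so
$x=x_0$. Finally, by Theorem \ref{rat} the set of types of reductions does not change on
extending $\Omega$. Hence neither does its largest element. \hfill$\square$

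\subsection{Rigidity}

\stm\label{kempf}{\bf The Kempf point.} Let $V$ be a representation of $G$ over an
algebraically closed field, let $E$ be a $G$-torsor over an extension field $K$, and let
$0\ne v\in E(V)\otimes\ov{K}$. Write $V^{\lambda\ge c}$ for the sum of the weight spaces
with $(\lambda,\chi)\ge c$. For $x=(\lambda,\rho)\in\B(\ov{K})$, let $w(x,v)$ be the
largest $c$ with $v\in\rho^*E(V^{\lambda\ge c})$. We use the following facts.

(i) The function $w(x,v)-|x|^2/2$ has a unique maximum point $y=(\lambda,\rho)$. Here
$\lambda$ is rational, and $w(y,v)=|\lambda|^2$ ([Ke]).

(ii) There is a homogeneous polynomial $f$ of some degree $m>0$ on
$V^{\lambda\ge|\lambda|^2}$, which transforms under $P_\lambda$ by the character
$m\lambda$, and which does not vanish at $v$ ([R-R], Proposition 1.12; [Ki], section 12).

If $v$ is semistable, then $y=0$ and $f$ is an invariant.

\begin{proposition}\label{rigid}
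There is an integer $N_G\ge1$, depending only on $G$, such that every canonical
reduction is rigid when $N_G$ is invertible in $\Omega$. For $GL_r$ one can take $N_G=1$.
\end{proposition}

{\it Proof.} Let $\sigma$ be canonical of type $\tau$, with parabolic $P$, Levi group
$H$ and Levi bundle $F$. Then $N_\sigma$ has a filtration with quotients $F(V)$, where
$V$ is the sum of the negative root spaces with a given non-zero projection
$\beta\in\aaa_P$. We have $(\beta,\tau)<0$. In characteristic zero, $H$ has finitely
many orbits on $V$ ([Ri], Theorem E), and the stabilizers are smooth. Spreading out a
set of orbit representatives shows that both properties hold outside finitely many
characteristics. Let $N_G$ be the product of the excluded primes, for all $P$ and $V$.

Suppose that $v\ne0$ is a section of $F(V)$. Trivialize $F$ over the separable closure
$K^s$. The orbit maps are smooth, so $v=hv_0$ with $h\in H(K^s)$ and $v_0\in V(\Omega)$.
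Hence the Kempf point $y=(\lambda,\rho)$ of $v$, for the group $H$, is defined over
$K^s$. By uniqueness it is defined over $K$. Now $f(v)$ is a non-zero section of a line
bundle of degree $m\delta(y)$, so $\delta(y)\ge0$. As $F$ is semistable,
$\delta(y)\le(\lambda,\tau)$. But $\tau$ is central for $H$, and
$w(y+t\tau,v)=w(y,v)+t(\beta,\tau)$ for all real $t$. Maximality at $t=0$ gives
$(\lambda,\tau)=(\beta,\tau)<0$, a contradiction.

For $GL_r$, a section of $F(V)$ is a homomorphism from a semistable bundle to a
semistable bundle of smaller slope, so it is zero. \hfill$\square$

\section{Boundedness for rational movable classes}

The aim of this section is the following result.

\begin{proposition}\label{bounded}
Under the hypotheses of Theorem \ref{movable}(a), the numbers $\deg L_\sigma$ are
bounded, as $\sigma$ runs over the canonical reductions of the geometric fibers of $E$.
\end{proposition}

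We may replace $X_0$ by the normalization of its reduction. By a standard limit
argument, we may assume that $S$ is of finite type over $k$. After enlarging $k$, it
suffices to consider $k$-points of $S$. Let $K=k(X_0)$.

A sequence of points of an irreducible scheme is called {\bf generic} if each proper
closed subset contains only finitely many of its terms. Every sequence in a noetherian
scheme has a subsequence which is generic in some integral closed subscheme: take a
minimal closed subset containing infinitely many terms.

So let $(s_i)$ be a generic sequence of $k$-points of a variety $S$, and put
$\K=k(X_0\times S)$. We freely shrink $S$ and discard finitely many terms. After doing
so, any torsion-free sheaf, subspace or parabolic reduction given over $\K$ is a vector
bundle, subbundle or reduction on a relatively big open subscheme. For a vector bundle
$M$ on such a subscheme, each element of $M_\K$ specializes to a rational section of
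$M_{s_i}$ for all but finitely many $i$. Write $\slope(M)$ for the common
$\delta$-slope of the $M_s$. For a bundle on a big open subscheme of $X_0$, write
$\slope_{\max}$ for the largest slope of a subsheaf.

Let $\phi_i:M_{s_i}\to Q_i$ be homomorphisms of vector bundles on big open subschemes of
$X_0$. We call them {\bf separating} if each non-zero element of $M_\K$ is killed by
only finitely many $\phi_i$. This property passes to subsequences, to subbundles of $M$,
and to the maps $\phi_i\otimes{\rm id}$ on $M\otimes M'$.

The next proof is modelled on the use of evaluation maps in the theory of heights;
compare Zhang [Zh] and Bost [Bo].

\begin{lemma}\label{evaluation}
{\bf (Evaluation inequality.)} If $M\ne0$, the $\phi_i$ are separating, and
$\slope_{\max}(Q_i)\le a$ for all $i$, then $\slope(M)\le a$.
\end{lemma}

{\it Proof.} Let $\ov{S}$ be an integral projective compactification of $S$, of
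dimension $e$. Extend $M$ to a torsion-free sheaf $\ov{M}$ on $X_0\times\ov{S}$. Let $p$
be the projection to $X_0$, and put $\ov{M}(m)=\ov{M}\otimes\OO_{\ov{S}}(m)$ and
$V_m=p_*\ov{M}(m)$.

Evaluation at $s_i$ followed by $\phi_i$ gives a map $V_m\to Q_i$ on a big open
subscheme. The generic fiber of $V_m$ is a finite dimensional $K$-subspace of $M_\K$.
Hence finitely many of these maps embed $V_m$ in $\bigoplus Q_i$. So $\slope(V_m)\le a$
whenever $V_m\ne0$.

It remains to show that $\slope(V_m)\to\slope(M)$. Let $\psi$ denote either the rank or
$\delta\circ c_1$, both of which are additive on coherent sheaves on $X_0$. Put
$h(m)=\sum_q(-1)^q\psi(R^qp_*\ov{M}(m))$. Choose $e$ general hyperplanes. They meet
$\ov{S}$ transversally in points $t_1,\ldots,t_b$ of $S$, near which $\ov{M}$ is flat
over $S$. Their Koszul complex, tensored with $\ov{M}(m)$, resolves
$\bigoplus_l\ov{M}_{t_l}$. Hence the $e$-th finite difference of $h$ is the constant
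$b\,\psi(M_s)$. By Serre vanishing,
$$\psi(V_m)=b\,\psi(M_s)\,m^e/e!+O(m^{e-1}).$$
Dividing the two instances of this formula gives the limit. \hfill$\square$

\begin{lemma}\label{maxslope}
Under the hypotheses of Lemma \ref{evaluation}, we have $\slope_{\max}(M_{s_i})\le a$
along a subsequence.
\end{lemma}

{\it Proof.} Let $q_i:M_{s_i}^\vee\to Q_i'$ be the last Harder-Narasimhan quotient. By
Lemma \ref{finite}, we may assume that its slope is a constant $a'$. The elements of
$M^\vee_\K$ killed by all but finitely many $q_i$ form a subspace. Pass to a subsequence
for which this subspace has the largest possible dimension, and let $M''$ be the
corresponding quotient bundle of $M^\vee$. The $q_i$ then induce separating surjections
$M''_{s_i}\to Q_i'$.

By Lemma \ref{evaluation}, $\slope(M'')\le a'$. A quotient bundle of $M^\vee_{s_i}$ of
slope $\le a'$ is a quotient of $Q_i'$. Hence $M''_{s_i}=Q_i'$. So the subbundle
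$(M'')^\vee\subset M$ has slope $\slope_{\max}(M_{s_i})$. Apply Lemma \ref{evaluation}
to the restrictions of the $\phi_i$ to this subbundle. \hfill$\square$

\medskip

{\it Proof of Proposition \ref{bounded}.} Suppose that the canonical reductions
$\sigma_i$ of $E_{s_i}$ satisfy $|\deg L_{\sigma_i}|\to\infty$. We may assume that
$(s_i)$ is generic in $S$ and, by Lemma \ref{finite}, that all $\sigma_i$ have the same
type $\tau$. We will show that a subsequence comes from a single reduction over $\K$.

Multiplying $\delta$ by a positive integer, assume that $\tau$ is a character of
$P=P_\tau$. Put $V=V_\tau$ and embed $E/P$ in $\PP(E(V))$. Then $\sigma_i$ defines a
line subbundle $L_i\subset E_{s_i}(V)$ with $\delta(L_i)=|\tau|^2$. Let
$\gamma_i\in E/P$ be the generic point of the image of $\sigma_i$. Passing to a
subsequence, assume that $(\gamma_i)$ is generic in an integral closed subscheme
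$\Gamma\subset E/P$. This subscheme dominates $X_0\times S$.

{\it Step 1: we may assume that $\Gamma\to X_0\times S$ is generically smooth.} Replace
$S$ by a finite purely inseparable cover, and $\Gamma$ by its reduced pullback, so that
the generic fiber of $\Gamma\to S$ is geometrically reduced. Then $\Gamma\to S$ is
smooth at $\gamma_i$ for large $i$. Near $\gamma_i$, the morphism $\Gamma_{s_i}\to X_0$
is a morphism of smooth $k$-schemes with a section through $\gamma_i$, so it is smooth
at $\gamma_i$. The claim follows by the fiberwise criterion. In particular, the
$\K^s$-points of $\Gamma_\K$ are dense.

{\it Step 2: a point of $\B(\K)$.} Choose a finite Galois stable set of $\K^s$-points of
$\Gamma_\K$ having the same linear span as $\Gamma_\K$. Represent them by vectors
$v_1,\ldots,v_N$ of $E(V)\otimes\K^s$. Together with $\tau$, they define points
$z_1,\ldots,z_N\in\B(\K^s)$. Let $y=(\lambda,\rho)$ be the Kempf point of the vector
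$v=(v_1,\ldots,v_N)$ for the representation $V^N$.

In an apartment containing $x$ and $z_j$, the vector $v_j$ has weight $z_j$. Thus
$w(x,v)=\min_j\langle x,z_j\rangle$, and
$$2w(x,v)-|x|^2=|\tau|^2-\max_j\,{\rm dist}(x,z_j)^2.$$
So $y$ is the circumcenter of the $z_j$ in $\B(\ov{\K})$. The subset $\B(\K^s)$ is
complete and convex, and the nearest point projection onto it does not increase
distances ([B-H], II.2.4). Hence $y\in\B(\K^s)$. Being Galois invariant, $y$ lies in
$\B(\K)$. From $|\lambda|^2=w(y,v)\le|\lambda|\,|\tau|$ we get $|\lambda|\le|\tau|$.

After shrinking $S$, the reduction $\rho$ is defined on a relatively big open subscheme.
Put $y_i=(\lambda,\rho_{s_i})$.

{\it Step 3: the degree of $y_i$.} Take $f$ as in \ref{kempf}(ii). Replacing it by one
of its components, we may assume that it is homogeneous of degree $m_j$ in the $j$-th
vector, where $\sum m_j=m$. Let $R_l$ be the quotient of $\Sym^l(E(V)^\vee)$ by the
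forms which vanish on $\Gamma$. The evaluation maps $(R_l)_{s_i}\to L_i^{-l}$ are
separating, because $(\gamma_i)$ is generic in $\Gamma$. Put
$M^j=R_{m_1}\otimes\cdots\otimes R_{m_j}$ and $M^0=\OO$. Apply Lemma \ref{maxslope}
successively to the separating maps
$M^j_{s_i}\to M^{j-1}_{s_i}\otimes L_i^{-m_j}$. Along a subsequence, we obtain
$$\slope_{\max}(M^N_{s_i})\le-m|\tau|^2.$$

The subbundle $E'=\rho^*E(V^{\lambda\ge|\lambda|^2})$ contains all the $v_j$, so
$\Gamma_\K\subset\PP(E')$. Let $\L$ be the line bundle associated to $\rho$ by the
character $m\lambda$. Then $f$ gives a homomorphism
$$\L^{-1}\to\bigotimes_j\Sym^{m_j}({E'}^\vee)\to M^N,$$
which is non-zero because $f(v)\ne0$. It remains non-zero at $s_i$ for large $i$. As
$\delta(\L_{s_i})=m\delta(y_i)$, we get $\delta(y_i)\ge|\tau|^2$.

Finally, put $x_i=(\tau,\sigma_i)$. Proposition \ref{canonical} gives
$$|\tau|^2\le\delta(y_i)\le\langle y_i,x_i\rangle\le|\lambda|\,|\tau|\le|\tau|^2.$$
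Hence $y_i=x_i$, that is, $\sigma_i=\rho_{s_i}$. So $\deg L_{\sigma_i}$ is constant
along the subsequence, a contradiction. \hfill$\square$

\section{Proofs of the main results}

\begin{lemma}\label{specialize}
{\bf (Specialization.)} Let $A$ be a discrete valuation ring over $S$, and let $\sigma$
be a point of $\Rat(E/P)$ over its fraction field. There are a point $\sigma_0$ over the
residue field, and an effective divisor $D$ on the closed fiber of $U_A$, such that
$\mu(\sigma)\le\mu(\sigma_0)$ and
$$\delta(L_{\sigma_0})=\delta(L_\sigma)+\delta(D),\qquad
\deg L_{\sigma_0}=\deg L_\sigma+\deg D.$$
If $D=0$, then $\sigma$ extends to an $A$-point of $\Rat(E/P)$.
\end{lemma}

{\it Proof.} The scheme $U_A$ is regular and $E/P$ is proper over $U$. So $\sigma$
extends away from a subset of codimension $\ge2$ in $U_A$. Its value at the generic
point of the closed fiber defines $\sigma_0$.

Let $\chi$ be a dominant character of $P$. The inclusion
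$\chi_*\sigma^*E\subset E(V_\chi)$ extends to a homomorphism from a line bundle $L$ on
$U_A$. Let $D_\chi$ be the divisorial part of its zero scheme on the closed fiber. There
we have $L(D_\chi)=\chi_*\sigma_0^*E$. By (D-1) and (D-2),
$(\chi,\mu(\sigma_0)-\mu(\sigma))=\delta(D_\chi)\ge0$. As $\pr_P$ preserves $\ov{C}$,
this gives $\mu(\sigma)\le\mu(\sigma_0)$.

Take $D=D_{\chi_P}$. If it is zero, then $L\to E(V_{\chi_P})$ is a subbundle on a
relatively big open subscheme, which gives the extension. \hfill$\square$

\medskip

{\bf Proof of Theorems \ref{main} and \ref{movable}(a).} By Lemma \ref{finite} in the
first case, and by Proposition \ref{bounded} in the second, all canonical reductions of
geometric fibers lie in a finite union $R$ of schemes $\Rat^d(E/P)$. By Theorem
\ref{rat}, $R$ is of finite type over $S$. The type is locally constant on $R$, and by
Proposition \ref{canonical}, $\hn(E_s)$ is the largest type of a point of $R_s$. By
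Chevalley's theorem, the function $\hn(E_s)$ has finitely many level sets, all
constructible. By Lemma \ref{specialize} it can only increase under specialization.
Hence $S^{\le\tau}$ is open, proving (1).

Let $S^{\tau,d}(E)$ be the open and closed subscheme of
$\Rat^d(E/P_\tau)\times_SS^{\le\tau}$ on which the type is $\tau$. By Proposition
\ref{canonical}, its geometric points are exactly the canonical reductions of type
$\tau$ with $\deg L_\sigma=d$. So $S^\tau(E)=\coprod_dS^{\tau,d}(E)$ represents the
functor of relative canonical reductions. The union is finite, so $S^\tau(E)$ is
separated and of finite type over $S$. It is radicial by uniqueness of the canonical
reduction, and its image is the set where $\hn(E_s)=\tau$.

Let $A$ be a discrete valuation ring over $S^{\le\tau}$, and let $\sigma$ be a point of
$S^{\tau,d}(E)$ over its fraction field. In Lemma \ref{specialize} we have
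$\tau\le\mu(\sigma_0)\le\tau$. So $\sigma_0$ is canonical, $\delta(D)=0$, and
$\deg L_{\sigma_0}=d+\deg D$.

If $\delta$ is positive on non-zero effective divisors, in particular if it is big, then
$D=0$. By the valuative criterion, $S^\tau(E)\to S^{\le\tau}$ is proper. Being radicial,
it is finite.

In general, let $Z_d$ be the union of the images of the $S^{\tau,d'}(E)$ for $d'\ge d$.
It is constructible, and we have just seen that it is stable under specialization in
$S^{\le\tau}$. So it is closed there. If $\spec A$ maps to $S^{\le\tau}-Z_{d+1}$, then
$\deg D=0$, so again $D=0$. Thus $S^{\tau,d}(E)\to S^{\le\tau}-Z_{d+1}$ is proper, hence
finite.

A finite radicial morphism is a closed embedding if and only if its geometric fibers
have zero tangent spaces. By the definition of $\Rat$, the tangent space to the fiber at
$\sigma$ is $H^0(N_\sigma)$. Together with Proposition \ref{rigid}, this proves the
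remaining assertions. \hfill$\square$

\medskip

{\bf Proof of Theorem \ref{stack}.} As $X/S$ is flat and projective, $Bun_{X/S}(G)$ is
an Artin stack locally of finite type over $S$ (see [H-R]). For a morphism
$T\to Bun_{X/S}(G)$ given by a bundle $E$, the fiber product with $Bun^\tau_{X/S}(G)$ is
the functor of relative canonical reductions of $E$ of type $\tau$. Apply Theorem
\ref{main} to the charts of a smooth atlas. \hfill$\square$

\medskip

{\bf Proof of Corollary \ref{compare}.} Put $F=E(V_{\chi_P})$, where $P=P_\tau$. By
[Gu-Ni 2], Proposition 2.2, the points of $\Rat(\PP(F))$ whose line bundle prolongs
correspond bijectively to the invertible subsheaves $L\subset F_T$ which are subbundles
on a relatively big open subscheme. Such an inclusion is injective on fibers, and its
cokernel is flat with torsion-free fibers. These subsheaves form an open subscheme of
the Quot scheme of $F$. Its part $\mathcal Q^d$ of degree $d$ is of finite type, by
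Grothendieck's lemma.

The monomorphism $\mathcal Q^d\to\Rat^d(\PP(F))$ is bijective on points with values in a
field or a discrete valuation ring, since $X_T$ is then regular. It is therefore a
proper surjective monomorphism, that is, a surjective closed embedding. Now pull back to
$S^\tau(E)$. \hfill$\square$

\section{Examples}

In this section the base field is $\C$.

\subsection{An irrational boundary class}

We prove Theorem \ref{movable}(b). Every even lattice of signature $(1,1)$ is the
N\'eron-Severi lattice of an abelian surface ([Mo], sections 1 and 2). Choose $A$ with
$NS(A)=\Z^2$ and
$$(x,y)^2=-8(x^2-15y^2),$$
with $(0,1)$ ample. The nef cone is spanned by $\alpha=(\sqrt{15},1)$ and
$\alpha'=(-\sqrt{15},1)$. Put $\xi=(1,0)$, and $H_t=(-t,1)$ for $0\le t<\sqrt{15}$.
Note that $\xi\cdot\alpha<0$.

The Mukai vector of a sheaf is its Chern character $(r,c_1,\chi)$, with square
$c_1^2-2r\chi$. By Bogomolov's inequality, this square is $\ge0$ for a slope semistable
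torsion-free sheaf. Suppose that such a sheaf has rank $2$ and square zero, and that
$c_1$ is not divisible by $2$. By the Hodge index theorem it is not strictly semistable
for any ample class, so it is stable for all of them. By Mukai ([Mu 1], [Mu 2]), sheaves
with such a vector exist, are locally free, and have an abelian surface as moduli space.
Let $M$ be one with vector $(2,\xi,-2)$, and put $v=(3,\xi,-2)$, so that $v^2=4$.

\stm\label{walls}{\bf The walls.} Let $F$ be an $H_t$-semistable torsion-free sheaf with
vector $v$, which has a proper non-zero saturated subsheaf of the same slope. Among the
subsheaf and the quotient, let $v_1=(1,\eta,*)$ be the vector of rank one, and $v_2$ the
other. Put $D=\xi-3\eta$. Then $D\ne0$, $D\cdot H_t=0$, and
$$4=v^2=3v_1^2+{\textstyle\frac32}\,v_2^2-{\textstyle\frac12}\,D^2.$$
As $D^2$ is a negative multiple of $8$, we get $D^2=-8$ and $v_1^2=v_2^2=0$. So
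$D=(x,y)$ satisfies $x^2-15y^2=1$ and $x\equiv1$ modulo $3$. The solutions of this Pell
equation are $x+y\sqrt{15}=\pm(4+\sqrt{15})^l$ with $l\in\Z$, and the congruence forces
the plus sign. Thus all such $D$ lie on the branch $x>0$ of the hyperbola.

We have $D\cdot H_t=8(xt+15y)$, so $y\le0$. List the classes $D\equiv\xi$ modulo $3$ on
this branch with $y\le0$, in order, as $D_0=\xi,D_1,D_2,\ldots$. Let
$0=t_0<t_1<\cdots$ be defined by $D_j\cdot H_{t_j}=0$. Let $w_j$ be the vector of a line
bundle of class $(\xi-D_j)/3$. Since $w_j^2=(v-w_j)^2=0$, the Mukai pairing of $v$ and
$w_j$ is $2$.

The set of $t$ for which $F$ is semistable is a closed subinterval of $[0,\sqrt{15})$.
Suppose that its right end is less than $\sqrt{15}$. By Grothendieck's lemma, some
saturated subsheaf has the slope of $F$ at that end and larger slope beyond it. So the
end is some $t_j$. As $D_j\cdot H_t>0$ for $t>t_j$, the subsheaf has vector $v-w_j$, and
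the quotient is a line bundle with vector $w_j$. This is the Harder-Narasimhan
filtration of $F$ for all $t>t_j$.

\begin{lemma}\label{onesided}
Some extension $0\to\OO_A\to E\to M\to0$ is $H_t$-semistable for all
$t\in[0,\sqrt{15})$.
\end{lemma}

{\it Proof.} Since $\chi(M,\OO_A)=-2$, there is a pencil of non-split extensions
$$0\to\OO_A\boxtimes\OO(1)\to\E\to M\boxtimes\OO\to0$$
on $A\times\PP^1$. If $h$ is the class of a point of $\PP^1$, then
${\rm ch}(\E)=v+w_0h$. Each fiber is $H_0$-semistable. No fiber has a line bundle
quotient with vector $w_0$, because $M$ is stable and the extension does not split. So
by \ref{walls} all fibers are semistable on $[0,t_1]$.

Suppose that the lemma is false. Semistability is open for rational $t$, and $\C$ is
uncountable. So the geometric generic fiber is semistable exactly on $[0,t_j]$, for some
$j\ge1$.

For $i=1,\ldots,j-1$ in turn, we modify a family whose fibers are all
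$H_{t_i}$-semistable, as follows. Choose a rational $t\in(t_i,t_{i+1})$. If a fiber is
$H_t$-unstable, replace the family by the kernel of its map to the Harder-Narasimhan
quotient of that fiber. This subtracts $w_ih$ from the Chern character. The new fiber is
an extension of the same two sheaves in the opposite order, so it is still
$H_{t_i}$-semistable. By Langton's theorem ([La]; [H-L], Theorem 2.B.1) the process
stops. All fibers are then $H_t$-semistable, hence $H_{t_{i+1}}$-semistable. We end with
a flat family $\E'$ of $H_{t_j}$-semistable sheaves, having the same generic fiber, with
$${\rm ch}(\E')=v+\Big(w_0-\sum_{0<i<j}m_iw_i\Big)h,\qquad m_i\ge0.$$

The generic quotient with vector $w_j$ extends to a flat quotient $\mathcal Q$ of $\E'$,
with kernel $\mathcal W$. On each fiber, \ref{walls} shows that the saturation of
$\mathcal W$ has the same vector as $\mathcal W$. So $\mathcal W$ is saturated on each
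fiber, and $\mathcal W$ and $\mathcal Q$ are families of stable sheaves with vectors of
square zero. Their moduli spaces contain no rational curves. Hence
$\mathcal W=W\boxtimes\OO(a)$ and $\mathcal Q=Q\boxtimes\OO(a+c)$ for some integers
$a,c$. Comparing Chern characters gives
$$w_0-\sum m_iw_i=av+cw_j.$$
Taking ranks gives $1-\sum m_i=3a+c$. Pairing with $v$ gives $1-\sum m_i=2a+c$. So
$a=0$, and therefore
$$D_0=\sum m_iD_i+cD_j,\qquad\sum m_i+c=1.$$
There is an affine function on $NS(A)_\R$ which vanishes at $D_0$ and $D_j$ and is
positive on the arc of the hyperbola between them. Applying it shows that all $m_i$ are
zero. Then $D_0=D_j$, a contradiction. \hfill$\square$

\medskip

{\bf Proof of Theorem \ref{movable}(b).} The lattice $NS(A)$ does not represent zero
non-trivially, so $A$ is simple of Picard number two. Its Rosati symmetric endomorphisms
therefore form an order in a real quadratic field. A unit $g$ of infinite order is an
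automorphism of $A$, and pullback by $g$ acts on $NS(A)_\Q$, identified with this field,
as multiplication by $g^2$. Replacing $g$ by its inverse if needed, we have
$g_*\alpha=\theta^{-1}\alpha$ and $g_*\alpha'=\theta\alpha'$ with $\theta>1$.

Take $E$ as in Lemma \ref{onesided}. For $i\ge0$, the class $g^i_*H_0$ is a positive
multiple of some $H_t$. So $(g^i)^*E$ is $H_0$-semistable. Twist it by a line bundle to
get a bundle $E_i$ whose first Chern class lies in a fixed set of representatives of
$NS(A)/3NS(A)$. The $E_i$ have Mukai vectors of square $4$, hence finitely many Mukai
vectors. So they form a bounded family ([H-L], Theorem 3.3.7). A subsequence is
therefore given by a generic sequence of points $s_i$ of a variety $S$, for some vector
bundle on $A\times S$.

Let $\iota(F)=\slope_{\max}(F)-\slope(F)$, computed with respect to $\alpha$. The
subsheaf $\OO_A\subset E$ shows that $\iota(E)>0$. The numbers
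$\iota(E_i)=\theta^{-i}\iota(E)$ are thus positive and tend to zero. A destabilizing
subsheaf of the geometric generic fiber would spread out, and would give a positive
lower bound for $\iota$ on a dense open subset of $S$. So the $\alpha$-semistable locus
contains the generic point of $S$. It contains none of the points $s_i$, which are
dense. Hence it is not constructible. \hfill$\square$

\subsection{The scheme structure of the strata}

\stm\label{differ}{\bf Example: prolongation is a real restriction.} Let $z\in\PP^2$.
Serre's construction gives a vector bundle $E$ with
$$0\to\OO\to E\to I_z(-1)\to0,$$
and $\OO\subset E$ is its canonical reduction, defined on $W=\PP^2-\{z\}$. Consider the
composite
$$\Ext^1(E,E)\to H^1(E)\to H^1(I_z(-1))=\C.$$
It is surjective, because $\Ext^2(I_z(-1),E)=\Hom(E,I_z(-4))^\vee=0$ and $H^2(\OO)=0$.
Take a first order deformation of $E$ with non-zero image. The obstruction to lifting
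the subbundle over $W$ is the restriction of this image to $H^1(W,\OO(-1))$. It
vanishes, since the restriction factors through $H^1(\PP^2,\OO(-1))=0$. So for this
family over $S=\spec\C[\epsilon]/(\epsilon^2)$, our stratum is all of $S$.

Let $L$ be the lifted subbundle, so that $L_\sigma=L^2\otimes\det E^{-1}$. If
$L_\sigma$ prolonged, then $L^2$ would be trivial, as $H^1(\PP^2,\OO)=0$. The class of
$L$ in $H^1(W,\OO)$ would then vanish. So the section of $E$ would lift over $W$, and
hence over $\PP^2$, contrary to our choice. The stratum of [Gu-Ni 2] is therefore only
the reduced point.

\stm\label{nonreduced}{\bf Example: a non-reduced Harder-Narasimhan stack.} Let $C$ be a
canonical curve of genus $4$ lying on a quadric cone. The scheme $G^1_3(C)$ of pencils
of degree $3$ is a single point. It is non-reduced, because the Petri map has a kernel
([A-C-G-H], Chapter IV, Proposition 4.1). Let $G=PGL_2$ with Borel subgroup $B$, and
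polarize $X=C\times\PP^1$ so that line bundles of bidegree $(3,-3)$ have positive degree.

A $B$-bundle on $X_T$ is a line bundle together with a torsor under it. If the line
bundle has bidegree $(3,-3)$, then the $B$-bundle is the canonical reduction of its
associated $G$-bundle. By Lemma \ref{domain}, such $B$-bundles form an open substack of
$Bun^\tau_X(G)$ for the corresponding $\tau$, with either definition of that stack.

The line bundle has the form $L\boxtimes\OO(-3)$, with $L$ of degree $3$ on $C_T$.
Torsors under it have no non-trivial automorphisms, and are classified by
$$H^1(X_T,L\boxtimes\OO(-3))=H^0(C_T,L)^{\oplus2}.$$
The open substack on which the two sections are independent on each fiber is a
$PGL_2$-torsor over $G^1_3(C)$. Hence $Bun^\tau_X(G)$ is not reduced.

\bigskip

\parskip=2pt

{\large\bf References}

\bigskip

[A-C-G-H] Arbarello, E., Cornalba, M., Griffiths, P. and Harris, J. :
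{\it Geometry of Algebraic Curves I}, Springer (1985).

[A-B] Atiyah, M. F. and Bott, R. : The Yang-Mills equations over Riemann surfaces.
Philos. Trans. Roy. Soc. London A 308 (1983).

[Ba] B\u{a}descu, L. : {\it Projective Geometry and Formal Geometry},
Birkh\"auser (2004).

[Be] Behrend, K. : Semi-stability of reductive group schemes over curves.
Math. Ann. 301 (1995).

[Bo] Bost, J.-B. : Algebraic leaves of algebraic foliations over number fields.
Publ. Math. IHES 93 (2001).

[B-H] Bridson, M. and Haefliger, A. : {\it Metric Spaces of Non-Positive Curvature},
Springer (1999).

[C-P] Campana, F. and Peternell, T. : Geometric stability of the cotangent bundle and
the universal cover of a projective manifold. Bull. Soc. Math. France 139 (2011).

[Fa] Faltings, G. : Some theorems about formal functions. Publ. RIMS 16 (1980).

[G-K-P] Greb, D., Kebekus, S. and Peternell, T. : Movable curves and semistable sheaves.
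arXiv:1408.4308.

[Gr] Grothendieck, A. : Les sch\'emas de Hilbert. S\'eminaire Bourbaki, expos\'e 221
(1961).

[Gu-Ni 1] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan stratification for
families of principal bundles and $\Lambda$-modules. Proc. Indian Acad. Sci.
(Math. Sci.) 124 (2014).

[Gu-Ni 2] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan stratification for
families of principal bundles in higher dimensions. arXiv:1505.02236.

[Gu-Ni 3] Gurjar, S. and Nitsure, N. : Harder-Narasimhan stacks for principal bundles in
higher dimensions and arbitrary characteristics. arXiv:1605.08997.

[H-R] Hall, J. and Rydh, D. : Coherent Tannaka duality and algebraicity of Hom-stacks.
Algebra Number Theory 13 (2019).

[H-N] Harder, G. and Narasimhan, M. S. : On the cohomology groups of moduli spaces of
vector bundles on curves. Math. Ann. 212 (1975).

[He] Heinloth, J. : Bounds for Behrend's conjecture on the canonical reduction.
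arXiv:0712.0692.

[H-M] Hironaka, H. and Matsumura, H. : Formal functions and formal embeddings.
J. Math. Soc. Japan 20 (1968).

[H-L] Huybrechts, D. and Lehn, M. : {\it The Geometry of Moduli Spaces of Sheaves},
2nd edition, Cambridge Univ. Press (2010).

[J-L-R] Jovinelly, E., Lehmann, B. and Riedl, E. : Slope stability for normal varieties.
arXiv:2611.24732.

[Ke] Kempf, G. : Instability in invariant theory. Ann. of Math. 108 (1978).

[Ki] Kirwan, F. : {\it Cohomology of Quotients in Symplectic and Algebraic Geometry},
Princeton Univ. Press (1984).

[La] Langton, S. : Valuative criteria for families of vector bundles on algebraic
varieties. Ann. of Math. 101 (1975).

[M-P-T] M\'egy, D., Pavel, M. and Toma, M. : Semistability conditions defined by ample
classes. arXiv:2402.07758.

[Mo] Morrison, D. : On K3 surfaces with large Picard number. Invent. Math. 75 (1984).

[Mu 1] Mukai, S. : Semi-homogeneous vector bundles on an abelian variety.
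J. Math. Kyoto Univ. 18 (1978).

[Mu 2] Mukai, S. : Symplectic structure of the moduli space of sheaves on an abelian or
K3 surface. Invent. Math. 77 (1984).

[Ni] Nitsure, N. : Schematic Harder-Narasimhan stratification.
Internat. J. Math. 22 (2011).

[Pa] Pauly, C. : Orthogonal bundles over curves in characteristic two. arXiv:0811.1756.

[R-R] Ramanan, S. and Ramanathan, A. : Some remarks on the instability flag.
T\^ohoku Math. J. 36 (1984).

[Ri] Richardson, R. W. : Finiteness theorems for orbits of algebraic groups.
Indag. Math. 47 (1985).

[Sh] Shatz, S. S. : The decomposition and specialization of algebraic families of vector
bundles. Compositio Math. 35 (1977).

[To] Toma, M. : Bounded sets of sheaves on relative analytic spaces. arXiv:1906.05853.

[Zh] Zhang, S. : Positive line bundles on arithmetic varieties.
J. Amer. Math. Soc. 8 (1995).

\end{document}
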